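\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\fle}{\stackrel{\iota}{\le}}

\begin{document}

\title{A Short Proof that Two Bayesian Network Structures have Undecidable Conditional Independencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li proved that no algorithm can decide whether a conditional independency follows from two Bayesian network structures. His proof starts from a special form of the undecidability of conditional independence implication, which is itself a substantial result. We give a short proof that starts directly from the word problem for finite semigroups. The main observation is that one mutual independence relation, together with functional dependencies, yields variables that test whether other variables are equal. Such tests suffice to express composition of functions. The proof needs no majorization, no uniformity constraints and no reconstruction of a group. It covers the full theorem, including queries on three single variables and variables with countable supports.
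\end{abstract}

\section{Introduction}

A Bayesian network structure is a directed acyclic graph that asserts conditional independencies (CIs) among random variables. The consequences of one structure can be read off by $d$-separation \cite{pearl,verma,geiger}. When two sources of knowledge each supply a structure \cite{matzkevich,sagrado}, we face the following question:

\smallskip

\emph{Does a given CI hold for every distribution that satisfies both structures?}

\smallskip

Li \cite{li2024} showed that this question is undecidable. His argument, the only one we are aware of, has three stages. The first takes the undecidability proof for CI implication in \cite{li2023} (a result also obtained by K\"uhne and Yashfe \cite{kuhne}) and extracts from it a special family of instances on uniform variables. That proof reconstructs an abelian group from a configuration of random variables, and encodes a word problem in its endomorphisms. The second stage uses majorization and two further reductions to leave only functional dependencies and two mutual independence relations. The third stage simulates these constraints by two networks.

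In this paper, we replace the first two stages, including all of their reliance on \cite{li2023}, by two short lemmas. Lemma~\ref{lem:test} shows that an array of variables that behave like pairwise differences can be used to test equality. Lemma~\ref{lem:word} uses these tests to say that one function is the composition of two others. Both lemmas reason about which outcomes are possible, and never have to show that two alphabets have the same size. We also shorten the third stage. For $n$ variables and $k$ functional dependencies, our networks have $2n+k$ nodes instead of $n(k+3)$, and they are analyzed using one conditional distribution per variable. Apart from textbook properties of conditional independence and Bayesian networks, the only result we use without proof is Gurevich's theorem on finite semigroups \cite{gurevich}.

Several ideas are borrowed. From \cite{li2024} we take the choice of intermediate constraints, the use of additive masks and of independent consecutive differences, and the device of running a path in one network against a reversed edge in the other, so as to constrain sufficient statistics. Section~\ref{sec:networks} is a pared-down version of that construction. Its first step is the familiar double Markovity argument \cite{csiszar}; see \cite{li2022} for an earlier simulation of functional dependencies by disjoint CIs. Starting from Gurevich's theorem, and letting a finite monoid act on an abelian group to obtain counterexamples, follows Herrmann \cite{herrmann} and Li \cite{li2023}. Encoding composition by dependencies is in the spirit of the database reductions in \cite{mitchell,chandra} and the Dowling geometries in \cite{kuhne}. Our contribution is the encoding by equality tests in Sections~\ref{sec:tests} and~\ref{sec:word}.

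\section{Preliminaries}

Random variables have finite supports, except in Remark~\ref{rem:countable}. The support of $X$ is written $\mathcal{X}$, and $X_{\mathcal{S}}:=(X_i)_{i\in\mathcal{S}}$. An \emph{outcome} is a joint value, of positive probability, of all the variables under discussion. As in \cite{li2024}, the \emph{functional dependency} $Y\fle X$ means that $Y$ is a function of $X$. Equivalently, any two outcomes that agree on $X$ agree on $Y$. We will use the rule
\begin{equation}
T\fle Y,\quad T\fle Z,\quad Y\ind Z\,|\,X\qquad\Longrightarrow\qquad T\fle X.\label{eq:rule}
\end{equation}
It holds because, given any value of $X$, the variable $T$ is independent of itself and hence constant.

Random variables $X_1,\ldots,X_n$ \emph{satisfy} a directed acyclic graph $G$ on $\{1,\ldots,n\}$ if their joint probability mass function factorizes as $\prod_i p(x_i\,|\,x_{\mathrm{pa}(i)})$, where $\mathrm{pa}(i)$ is the set of parents of $i$. In that case the parentless nodes are mutually independent, and $X_{\mathcal{A}}\ind X_{\mathcal{B}}\,|\,X_{\mathcal{C}}$ whenever $\mathcal{C}$ $d$-separates $\mathcal{A}$ from $\mathcal{B}$ \cite{pearl,verma}. Two graphs \emph{imply} a CI if it holds for all random variables that satisfy both graphs.

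\section{Undecidability Results}

The theorem to be proved is the following.

\begin{thm}[Li \cite{li2024}]\label{thm:main}
No algorithm can decide, given directed acyclic graphs $G_1,G_2$ on $\{1,\ldots,n\}$ and disjoint sets $\mathcal{A},\mathcal{B},\mathcal{C}\subseteq\{1,\ldots,n\}$, whether $G_1$ and $G_2$ imply $X_{\mathcal{A}}\ind X_{\mathcal{B}}\,|\,X_{\mathcal{C}}$. This remains true when $\mathcal{A},\mathcal{B},\mathcal{C}$ are required to be singletons.
\end{thm}

The proof occupies Sections~\ref{sec:tests} to~\ref{sec:networks}. It is a reduction from the word problem for finite semigroups.

\begin{thm}[Gurevich \cite{gurevich}]\label{thm:gurevich}
No algorithm can decide, given nonempty words $v_0,w_0,\ldots,v_h,w_h$, whether the equations $v_1=w_1,\ldots,v_h=w_h$ imply $v_0=w_0$ in every finite semigroup.
\end{thm}

We use the usual normal form of this problem. For $r\ge2$, call a set $\mathcal{R}\subseteq\{1,\ldots,r\}^3$ \emph{valid} if all elements $x_1,\ldots,x_r$ of any finite monoid satisfy
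\begin{equation}
\big(x_sx_t=x_u\ \text{ for all }(s,t,u)\in\mathcal{R}\big)\quad\Longrightarrow\quad x_1=x_2.\label{eq:valid}
\end{equation}
Validity is undecidable. Indeed, given an instance of Theorem~\ref{thm:gurevich}, name each prefix of length at least two by a new letter, defined as the product of the previous prefix and one letter. Merge the letters naming $v_i$ and $w_i$ for each $i\ge1$. Number the letters naming $v_0$ and $w_0$ as $1$ and $2$ (if these have been merged, the answer is yes). Passing from semigroups to monoids changes nothing, since an identity can always be adjoined.

\section{Equality Tests\label{sec:tests}}

Independence relations and functional dependencies are unaffected by relabeling values, so they cannot state that two variables are equal. We show that they can nevertheless test equality, once the labels are chosen suitably.

\begin{defn}
Random variables $(D_{i,j})_{0\le i<j\le m}$ form a \emph{difference array} if:
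\begin{itemize}
\item[(D1)] for all $i<j<l$, each of $D_{i,j},D_{j,l},D_{i,l}$ is a function of the other two;
\item[(D2)] $D_{0,1},D_{1,2},\ldots,D_{m-1,m}$ are mutually independent.
\end{itemize}
We write $W_i:=D_{0,i}$ for $i=1,\ldots,m$.
\end{defn}

For example, let $W_1,\ldots,W_m$ be independent and uniform on a finite abelian group, put $W_0=0$, and take $D_{i,j}=W_j-W_i$. Here (D2) holds because the passage to consecutive differences is a bijection. In this example, $W_i=W_j$ exactly when $D_{i,j}=0$. Every difference array has a similar property, and any outcome can play the role of zero.

\begin{lem}\label{lem:test}
Fix an outcome $o$ of a difference array, and let $d_{i,j}$ be the value of $D_{i,j}$ at $o$. The values of each $W_i$ can be relabeled injectively so that $\mathcal{W}_1\subseteq\cdots\subseteq\mathcal{W}_m$ and, at every outcome,
\begin{equation}
W_i=W_j\quad\Longleftrightarrow\quad D_{i,j}=d_{i,j}\qquad\text{for }1\le i<j\le m.\label{eq:test}
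\end{equation}
\end{lem}

\begin{IEEEproof}
By (D1) and induction on $j-i$, each $D_{i,j}$ is a function of $D_{i,i+1},\ldots,D_{j-1,j}$. So by (D2), $W_i$ is independent of the tuple $(D_{j,l})_{i\le j<l\le m}$. Hence for each $w\in\mathcal{W}_i$ there is an outcome $\omega_{i,w}$ at which
\[
W_i=w\qquad\text{and}\qquad D_{j,l}=d_{j,l}\ \text{ for all }i\le j<l\le m.
\]

Let $1\le i<m$. On the event $D_{i,m}=d_{i,m}$, the variable $W_i$ takes all of its values, as just shown, and $W_i$ and $W_m$ determine each other by (D1). Relabel $W_i$ so that $W_i=W_m$ on this event. After doing so for every $i$, we have
\[
w=W_i=W_{i+1}=\cdots=W_m\qquad\text{at }\omega_{i,w}.
\]
In particular, the supports are nested.

Now take any outcome $\omega$ and any $1\le i<j\le m$, and let $w$ be the value of $W_i$ at $\omega$. The outcomes $\omega$ and $\omega_{i,w}$ agree on $W_i$. By (D1), they agree on $W_j$ if and only if they agree on $D_{i,j}$. Since $W_j=w$ and $D_{i,j}=d_{i,j}$ at $\omega_{i,w}$, this is \eqref{eq:test}.
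\end{IEEEproof}

\section{Encoding the Word Problem\label{sec:word}}

Given $\mathcal{R}\subseteq\{1,\ldots,r\}^3$, let $m=2r+2$. Our variables are $(D_{i,j})_{0\le i<j\le m}$ and one further variable $N$. We use the names
\[
(A_1,\ldots,A_r,\;B_1,\ldots,B_r,\;P,\;Q):=(W_1,\ldots,W_m),
\]
and write $D(W_i,W_j)$ for $D_{i,j}$. Let $\Sigma(\mathcal{R})$ be the system of constraints consisting of (D1), (D2) and the following:
\begin{itemize}
\item[(E1)] $P,Q,N$ are mutually independent;
\item[(E2)] $A_s\fle(P,N)$ and $B_s\fle(Q,N)$, for $s=1,\ldots,r$;
\item[(E3)] $D(A_s,B_s)\fle(D(P,Q),\,N)$, for $s=1,\ldots,r$;
\item[(E4)] $D(A_u,B_s)\fle(D(A_t,Q),\,N)$, for $(s,t,u)\in\mathcal{R}$.
\end{itemize}
Once $N$ is fixed, $P$ and $Q$ are two free inputs, and $A_s$ and $B_s$ are the results of applying the letter $s$ to them. Condition (E3) says that equal inputs give equal results. Condition (E4) says that applying $t$ and then $s$ is the same as applying $u$.

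\begin{lem}\label{lem:word}
\begin{itemize}
\item[(a)] If $\mathcal{R}$ is valid, then every solution of $\Sigma(\mathcal{R})$ satisfies $D(A_1,A_2)\fle N$.
\item[(b)] If $\mathcal{R}$ is not valid, then some solution of $\Sigma(\mathcal{R})$ violates $D(A_1,A_2)\ind P\,|\,N$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
(a) Fix an outcome $o$ and relabel as in Lemma~\ref{lem:test}. Let $\Omega$ be the set of outcomes that agree with $o$ on $N$. By (E1), the pair $(P,Q)$ takes every value in $\mathcal{P}\times\mathcal{Q}$ on $\Omega$. By (E2), there are functions with $A_s=\alpha_s(P)$ and $B_s=\beta_s(Q)$ on $\Omega$. Because the supports are nested, each $\alpha_s$ maps $\mathcal{P}$ into $\mathcal{P}$, and $\mathcal{P}\subseteq\mathcal{Q}$.

Suppose an outcome in $\Omega$ has $P=Q$. By \eqref{eq:test}, it agrees with $o$ on $D(P,Q)$. By (E3), it then agrees with $o$ on $D(A_s,B_s)$, so $A_s=B_s$ by \eqref{eq:test} again. The same reasoning applies to (E4). Thus, on $\Omega$,
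\[
P=Q\ \Rightarrow\ A_s=B_s,\qquad\qquad A_t=Q\ \Rightarrow\ A_u=B_s\quad\text{for }(s,t,u)\in\mathcal{R}.
\]
Let $y\in\mathcal{P}$. Taking $(P,Q)=(y,y)$ in the first implication shows that $\beta_s=\alpha_s$ on $\mathcal{P}$. Taking $(P,Q)=(y,\alpha_t(y))$ in the second gives
\[
\alpha_u(y)=\beta_s(\alpha_t(y))=\alpha_s(\alpha_t(y)).
\]
So the $\alpha_s$ satisfy the premise of \eqref{eq:valid} in the finite monoid of maps $\mathcal{P}\to\mathcal{P}$, and validity gives $\alpha_1=\alpha_2$. Hence $A_1=A_2$ on $\Omega$, and by \eqref{eq:test} the variable $D(A_1,A_2)$ is constant on $\Omega$. As $o$ was arbitrary, $D(A_1,A_2)\fle N$.

(b) Let $x_1,\ldots,x_r$ violate \eqref{eq:valid} in a finite monoid $M$. Regard them as elements of the finite ring $\mathbb{F}_2[M]$ of formal sums of elements of $M$. Take $W_1,\ldots,W_m$ independent and uniform on this ring, $W_0=0$, $D_{i,j}=W_j-W_i$, and
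\[
N:=(A_s-x_sP,\ B_s-x_sQ)_{s=1}^{r}.
\]
This is the example of Section~\ref{sec:tests}, so (D1) and (D2) hold. Given any value of $(P,Q)$, the tuple $N$ is uniform, so (E1) holds. Write $\equiv$ for equality up to adding a function of $N$. Then $A_s\equiv x_sP$ and $B_s\equiv x_sQ$, which gives (E2). Conditions (E3) and (E4) follow from
\[
B_s-A_s\equiv x_s(Q-P),\qquad B_s-A_u\equiv x_sQ-x_sx_tP\equiv x_s(Q-A_t).
\]
Finally, $D(A_1,A_2)\equiv(x_2-x_1)P$. Given $N$, the variable $P$ is uniform, and $D(A_1,A_2)$ is a function of $P$ that differs at $P=0$ and $P=1$. It is therefore not independent of $P$ given $N$.
\end{IEEEproof}

\section{Construction of the Bayesian Networks\label{sec:networks}}

List the variables of $\Sigma(\mathcal{R})$ as $V_1,\ldots,V_n$. Conditions (E1) and (D2) state the mutual independence of $(V_i)_{i\in\mathcal{C}_1}$ and of $(V_i)_{i\in\mathcal{C}_2}$, for certain index sets $\mathcal{C}_1,\mathcal{C}_2$. All the other conditions are functional dependencies, which we list as
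\[
V_{b_j}\fle V_{\mathcal{S}_j},\qquad b_j\notin\mathcal{S}_j,\qquad j=1,\ldots,k.
\]
The networks have two nodes $Y_i,Z_i$ for each variable, and one node $X_j$ for each functional dependency.

\begin{itemize}
\item Network 1:
\begin{itemize}
\item Order the nodes $Y_i$ so that those with $i\in\mathcal{C}_1$ come first. Draw an edge from each of them to every later one, except when both indices lie in $\mathcal{C}_1$.
\item For each $i$, draw a directed path from $Y_i$ to $Z_i$ whose interior nodes are the $X_j$ with $b_j=i$, in any order.
\end{itemize}
\item Network 2:
\begin{itemize}
\item Order and join the nodes $Z_i$ in the same way, using $\mathcal{C}_2$.
\item Draw $Z_i\to Y_i$ for each $i$, and $Z_i\to X_j$ for each $j$ and each $i\in\mathcal{S}_j$.
\end{itemize}
\end{itemize}
Both graphs are acyclic and computable from $\mathcal{R}$. For instance, a lone dependency $V_3\fle(V_1,V_2)$ gives the path $Y_3\to X_1\to Z_3$ in Network 1, and the edges $Z_1\to X_1\leftarrow Z_2$ in Network 2. We now show how to pass between solutions of the system and distributions satisfying the networks.

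\begin{lem}\label{lem:forward}
If $(V_i)_i$ is a solution of $\Sigma(\mathcal{R})$, then $Y_i=Z_i=V_i$ and $X_j=V_{b_j}$ satisfy both networks.
\end{lem}

\begin{IEEEproof}
By the chain rule and the independence of $(V_i)_{i\in\mathcal{C}_1}$, the distribution of $(Y_i)_i$ factorizes according to the first group of edges of Network 1. Every other node is a function of its parents, so the whole distribution factorizes. The same argument applies to Network 2, with $(Z_i)_i$ and $\mathcal{C}_2$.
\end{IEEEproof}

For the converse, write $Z_{-i}:=(Z_l)_{l\neq i}$, and let
\[
T_i:=p_{Z_{-i}|Z_i}(\,\cdot\,|\,Z_i)
\]
be the conditional distribution of $Z_{-i}$ given $Z_i$, regarded as a random variable. Directly from the definition,
\begin{equation}
T_i\fle Z_i\qquad\text{and}\qquad Z_i\ind Z_{-i}\,|\,T_i.\label{eq:suff}
\end{equation}

\begin{lem}\label{lem:backward}
If both networks are satisfied, then $(T_i)_i$ is a solution of $\Sigma(\mathcal{R})$.
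\end{lem}

\begin{IEEEproof}
In Network 1, the path from $Y_i$ to $Z_i$ meets the rest of the graph only at $Y_i$. In Network 2, the nodes $Y_i$ and $X_j$ have no children. So $d$-separation gives
\begin{align}
Z_i&\ind Z_{-i}\,|\,Y_i, & Y_i&\ind Z_{-i}\,|\,Z_i,\label{eq:ci1}\\
Y_{b_j}&\ind Z_{b_j}\,|\,X_j, & X_j&\ind Z_{b_j}\,|\,Z_{\mathcal{S}_j},\label{eq:ci2}
\end{align}
where the left column comes from Network 1 and the right column from Network 2.

By \eqref{eq:ci1}, conditioning on $Z_i$, on $(Y_i,Z_i)$, or on $Y_i$ gives the same distribution of $Z_{-i}$. Hence $T_i$ is a function of $Y_i$ as well as of $Z_i$. The nodes $(Y_i)_{i\in\mathcal{C}_1}$ have no parents in Network 1, and the nodes $(Z_i)_{i\in\mathcal{C}_2}$ have none in Network 2. Both mutual independence conditions therefore hold for $(T_i)_i$.

Now fix $j$ and write $b=b_j$. Applying \eqref{eq:rule} to the two statements in \eqref{eq:ci2} gives first $T_b\fle X_j$ and then $T_b\fle Z_{\mathcal{S}_j}$. It remains to replace each $Z_i$, $i\in\mathcal{S}_j$, by $T_i$, which we do one index at a time. Suppose $T_b\fle(Z_i,U)$, where $U$ collects the other entries, each of the form $Z_l$ or $T_l$ with $l\neq i$. Since $U\fle Z_{-i}$, \eqref{eq:suff} gives
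\[
(Z_i,U)\ind Z_{-i}\,|\,(T_i,U).
\]
Also $T_b\fle Z_{-i}$, because $b\neq i$. So $T_b\fle(T_i,U)$ by \eqref{eq:rule}. After all the replacements, $T_b\fle T_{\mathcal{S}_j}$.
\end{IEEEproof}

Let $a,b,c$ be the three distinct indices with $V_a=N$, $V_b=D(A_1,A_2)$ and $V_c=P$.

\begin{thm}\label{thm:reduction}
Networks 1 and 2 imply $Z_b\ind Z_c\,|\,Z_a$ if and only if $\mathcal{R}$ is valid.
\end{thm}

\begin{IEEEproof}
Suppose $\mathcal{R}$ is valid and both networks are satisfied. Lemmas~\ref{lem:backward} and~\ref{lem:word}(a) give $T_b\fle T_a\fle Z_a$. By \eqref{eq:suff} we have $Z_b\ind(Z_a,Z_c)\,|\,T_b$, and hence $Z_b\ind Z_c\,|\,(Z_a,T_b)$. As $T_b$ is a function of $Z_a$, this is $Z_b\ind Z_c\,|\,Z_a$.

Suppose $\mathcal{R}$ is not valid. Applying Lemma~\ref{lem:forward} to the solution in Lemma~\ref{lem:word}(b) gives a distribution that satisfies both networks and violates the CI.
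\end{IEEEproof}

Validity is undecidable and the query involves three single nodes, so Theorem~\ref{thm:main} follows.

\begin{rem}\label{rem:countable}
As in \cite{li2024}, the theorem also holds when countable supports are allowed. Finiteness was used only in Lemma~\ref{lem:word}(a), where $\mathcal{P}$ has to be finite, and this is automatic. Indeed, $P=W_{m-1}$ is independent of $Q$ by (E1), and of $D_{m-1,m}$ by (D1) and (D2). So \eqref{eq:test} gives, for every $y\in\mathcal{P}$,
\[
\Pr(Q=y)=\Pr(Q=P\,|\,P=y)=\Pr(D_{m-1,m}=d_{m-1,m})>0.
\]
The last probability does not depend on $y$, so $\mathcal{P}$ is finite.
\end{rem}

\section{Conclusion and Future Directions}

We have reduced the word problem for finite semigroups directly to CI implication from two Bayesian network structures. One mutual independence relation supplies equality tests, a second supplies two free inputs, and each network carries one of these relations. A network is equivalent to a finite list of CIs on disjoint sets, so the argument also gives a short proof of the undecidability of general CI implication \cite{li2023,kuhne}.

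Our networks have nodes with many parents. It would be interesting to know how sparse they can be made. In particular, we do not settle the question raised in \cite{li2024} of whether implication from two Markov chains is decidable.

\end{document}
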